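# Transition paths from rough sets: strong solutions and a Lipschitz counterexample

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lu and Nolen proved that the singular SDE for the transition paths of a diffusion has a unique strong solution from the boundary of the reactant set, provided the sets and coefficients are smooth. We allow measurable drift and nontangentially accessible domains. We obtain a unique strong solution from every point of a $C^1$ or Reifenberg-flat boundary, and from almost every point of a Lipschitz or chord-arc boundary. In all these cases the reactive trajectories themselves are strong solutions. The words "almost every" cannot be removed. In each dimension $d\ge7$ there is a Lipschitz reactant set, smooth except at one point, from which the equation has a unique weak solution and no strong solution.

## 1. Introduction

Let $d\ge 2$ and
$$dX_t=b(X_t)\,dt+\sqrt2\,\sigma(X_t)\,dW_t,\qquad a=\sigma\sigma^{\mathsf T},\qquad L=\operatorname{tr}(a\nabla^2)+b\cdot\nabla .$$
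We assume that $\sigma$ is locally Lipschitz and invertible, that $b$ is Borel and locally bounded, and that $X$ does not explode.

Let $A,B$ be disjoint compact sets, with hitting times $T_A,T_B$. Put $D=\mathbb R^d\setminus A$, $\Theta=D\setminus B$ and $\delta(x)=\operatorname{dist}(x,A)$. The committor is $q(x)=\mathbb P_x(T_B<T_A)$. We assume $q>0$ on $\Theta$, which is automatic if $D$ is connected and $B$ has interior points. No regularity of $B$ is required.

The *transition path equation* is
$$Y_t=Y_0+\int_0^{t\wedge T_B}K(Y_s)\,ds+\int_0^{t\wedge T_B}\sqrt2\,\sigma(Y_s)\,dW_s,\qquad K=b+2a\nabla\log q. \tag{1}$$
A *solution* is a continuous adapted process satisfying (1), with $Y_s\in\Theta$ for almost every $s<T_B$ and with an absolutely convergent drift integral. It is *strong* if it is adapted to the augmented filtration of $(Y_0,W)$. Transition paths start on $\partial A$, where $K$ is singular.

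### Previous results

Working in the transition path theory of E and Vanden-Eijnden [EV], Lu and Nolen [LN, Theorems 1.1, 1.2] proved that (1) has a unique strong solution from $\partial A$, and that this solution describes the reactive trajectories. They assume smooth sets and coefficients. Their proof uses the Hopf lemma and takes $q$ as one coordinate of a $C^3$ chart. This is not possible for a general $C^1$ boundary.

To my knowledge, theirs remains the best result for (1). Earle and Van Koten [EVK] also work with smooth data, and Huang and Zhou [HZ] extend the framework to Lévy-type processes. When a singular drift is the gradient of a concave function, as in Weyl chambers, uniqueness follows from monotonicity [CL, De, Ma]. Committors are not log-concave in general.

### New results

Write $\mathbb B(x,r)$ for open balls, and $\mathbb B_r=\mathbb B(0,r)$. We call $D$ *nontangentially accessible* (NTA, see [JK]) if there are $M,r_0$ such that:

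* **(N1)** For $x\in\partial A$ and $r\le r_0$, each of $D\cap \mathbb B(x,r)$ and $A\cap \mathbb B(x,r)$ contains a ball of radius $r/M$.
* **(N2)** Any $x,y\in D$ with $|x-y|\le r_0$ are joined by a curve of length at most $M|x-y|$ on which $\delta(z)\ge\min(|z-x|,|z-y|)/M$.

Lipschitz domains are NTA, and so are many fractal domains. We measure the distance from convexity by
$$\beta(x,r)=\inf_{\Gamma\text{ convex}}r^{-d}\,\big|(D\triangle\Gamma)\cap \mathbb B(x,r)\big|,\qquad \bar\beta(x)=\liminf_{n\to\infty}\frac1n\sum_{j=1}^n\beta(x,2^{-j}).$$

**Theorem 1.** *Let $D$ be NTA.*

*(a) For every $x\in\partial A$, equation (1) has a weak solution with $Y_0=x$, and its law $Q_x$ is unique. The solution reaches $B$ and never returns to $A$.*

*(b) There is $\varepsilon_0>0$, depending only on $d$, $M$ and the largest condition number of $a$ on $\partial A$, with the following property. Put $\mathcal G=\{x\in\partial A:\bar\beta(x)<\varepsilon_0\}$. For every $Y_0$ independent of $W$ with values in $\mathcal G\cup D$, equation (1) has a strong solution, and pathwise uniqueness holds.*

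We have $\mathcal G=\partial A$ if the boundary is $C^1$, or Lipschitz with small constant, or Reifenberg flat with small constant. In these cases $M$ can be taken to depend only on $d$ [KT]. Thus (b) contains the theorem of Lu and Nolen, and it covers every point of some snowflake boundaries of dimension larger than $d-1$.

If $\mathcal H^{d-1}(\partial A)<\infty$, then
$$\mathcal H^{d-1}(\partial A\setminus\mathcal G)=0. \tag{2}$$
Indeed, $A$ then has finite perimeter, and by (N1) its essential boundary is $\partial A$. By the theorems of De Giorgi and Federer, $D$ blows up to a half-space at almost every boundary point.

Now suppose that $X$ almost surely visits both $A$ and $B$ at arbitrarily large times. Let $s_0=T_A$, let $t_k$ be the first visit to $B$ after $s_k$, and let $s_{k+1}$ be the first visit to $A$ after $t_k$. Let $g_k$ be the last visit to $A$ before $t_k$. The $k$-th *reactive trajectory* is $Y^k_t=X_{(g_k+t)\wedge t_k}$.

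**Theorem 2.** *Let $D$ be NTA.*

*(a) Given the path of $X$ up to time $g_k$, the process $Y^k$ has law $Q_{X(g_k)}$.*

*(b) Suppose that $\mathcal G=\partial A$, or that $\partial A$ is Ahlfors $(d-1)$-regular (for example, Lipschitz with any constant). Then $Y_0^k\in\mathcal G$ almost surely. Hence $Y^k$ is the unique strong solution of (1) for a Brownian motion independent of $Y_0^k$, on a possibly enlarged probability space.*

**Theorem 3.** *For every $d\ge7$ there are data with the following properties: $\sigma=I/\sqrt2$, the drift $b$ and the set $B$ are smooth, $X$ is ergodic, and $\partial A$ is Lipschitz and is smooth except at $0$. For these data, (1) with $Y_0=0$ has no strong solution, and pathwise uniqueness fails.*

Theorems 1(a) and 2(a) are in the spirit of classical Martin boundary and last-exit theory [MSW]. The main new results are Theorems 1(b), 2(b) and 3. I do not know whether Lipschitz counterexamples exist for $2\le d\le6$.

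The mechanism is as follows. Two solutions from a boundary point are at distance of order $r$ when they reach scale $r$. Each later dyadic scale can enlarge this distance by some factor. Near-convexity makes the factor close to $1$, which gives uniqueness. In the counterexample the factor is large.

## 2. Preliminaries

### Interior starting points

In $\Theta$ we have $q\in W^{2,p}_{\rm loc}$ for all $p<\infty$, and $Lq=0$. For $x\in\Theta$, let $Q_x$ be the law of $X_{\cdot\wedge T_B}$ given $T_B<T_A$. By Girsanov's theorem, this Doob transform solves (1). The drift is integrable up to $T_B$, because the martingale $q(X_{t\wedge T_A\wedge T_B})$ has finite quadratic variation and stays away from $0$ on $\{T_B<T_A\}$.

Veretennikov's theorem [Ve] gives strong existence and pathwise uniqueness for bounded measurable drift and Lipschitz nondegenerate diffusion. By localization, both hold for (1) from points of $\Theta$. So for any solution $Y$ and stopping time $S$, the conditional law of $Y_{S+\cdot}$ on $\{Y_S\in\Theta\}$ is $Q_{Y_S}$.

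A solution from $\partial A$ lies in $\Theta$ at arbitrarily small rational times. It therefore reaches $B$ and never returns to $A$.

### Estimates near a boundary point

Fix a point of $\partial A$. After an affine change of variables, it is $0$ and $a(0)=I$. This changes $M$ and $\bar\beta$ by at most factors depending on $d$ and the condition number. For $\bar\beta$, use $\beta(x,r)\le(R/r)^d\beta(x,R)$ for $r\le R$.

In Sections 2–4, the positive constants $c,C,\alpha,N$ depend only on $d$ and the new $M$. We work within distance $Cr_1$ of $0$ and with radii $r\le r_1$, where $r_1$ is small depending on all the data. Let $\tau_r$ be the exit time from $\mathbb B_r$, and put $u=\nabla\log q$.

We use four standard estimates [GT, Kr]. Let $S$ be the exit time of $X$ from $\mathbb B(x,3\rho)$. By (N1) and the Krylov–Safonov estimate, and by Krylov's estimate,
$$\mathbb P_x(X\text{ hits }\operatorname{int}A\text{ before }S)\ge c\quad\text{if }\delta(x)\le\rho, \tag{3}$$
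$$\mathbb E_x\int_0^S|f|(X_t)\,dt\le C\rho\,\|f\|_{L^d(\mathbb B(x,3\rho))}. \tag{4}$$
Harnack's inequality and interior $W^{2,2d}$ estimates give
$$|u|\le C/\delta,\qquad \|\nabla u\|_{L^{2d}(\mathbb B(x,\delta(x)/2))}\le C\delta(x)^{-3/2}. \tag{5}$$
For a function $v$ on a ball, put $v^\#(x)=\sup_y|v(x)-v(y)|/|x-y|$. Morrey's inequality with exponent $3d/2$ and the maximal theorem give, on that ball,
$$\|v^\#\|_{L^{2d}}\le C\|\nabla v\|_{L^{2d}}. \tag{6}$$

Let $z_r$ be the centre of a ball of radius $r/M$ in $D\cap\mathbb B_r$, and put $m(r)=q(z_r)$. The next lemma is the boundary Harnack principle. We include the short box argument of Bass and Burdzy [BB], to make clear that it applies to $L$.

**Lemma 1.** *(i) On $D\cap\mathbb B_{2r}$ we have $c(\delta/r)^N\le q/m(r)\le C(\delta/r)^\alpha$. In particular, $m(2r)$ and $m(r)$ are comparable.*

*(ii) Let $0\le v\le1$ be $L$-harmonic in $D\cap\mathbb B_r$ and vanish continuously on $\partial D\cap \mathbb B_r$. Then $m(r)v/q\le C$ on $D\cap\mathbb B_{cr}$. For $\rho\le cr$, the oscillation of $m(r)v/q$ on $D\cap\mathbb B_\rho$ is at most $C(\rho/r)^\alpha$.*

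*Proof.* Iterating (3) shows that $X$, started at $x$, leaves $\mathbb B(x,t)$ before $T_A$ with probability at most $C(\delta(x)/t)^\alpha$. In particular, $q$ vanishes continuously on $\partial A$.

Let $v,w$ be positive and $L$-harmonic in $D\cap\mathbb B_{Cr}$, vanishing continuously on $\partial D$ there, with $v(z_r)=w(z_r)=1$. By (N2) and Harnack's inequality, both lie between $c(\delta/r)^N$ and $C(r/\delta)^N$ on $D\cap\mathbb B_{6r}$. Also
$$v(x)\le C(\delta(x)/t)^\alpha\sup_{D\cap\mathbb B(x,t)}v.$$
So if $v(x)$ is large, there is $x'$ with $v(x')\ge2v(x)$ and $|x'-x|\le C\delta(x)\le Cr\,v(x)^{-1/N}$. If $v$ were very large somewhere in $\mathbb B_{4r}$, iteration would make it unbounded in $\mathbb B_{5r}$. Hence $v\le C$ on $\mathbb B_{4r}$, and (i) follows.

Put $R_j=r(1+1/j)$ and $K_j=\sup\{v(x)/w(x):|x|\le R_j,\ \delta(x)\ge2^{-j}r\}$. Start $X$ at a point $x$ with $|x|\le R_{j+1}$ and $2^{-j-1}r\le\delta(x)<2^{-j}r$. Stop it on leaving $\{0<\delta<2^{-j}r\}\cap\mathbb B_{R_j}$. By (3), it exits through $\partial \mathbb B_{R_j}$ with probability at most $Ce^{-c2^j/j^2}$. Thus $v(x)\le K_jw(x)+Ce^{-c2^j/j^2}$, and
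$$K_{j+1}\le K_j+C2^{jN}e^{-c2^j/j^2}.$$
So $v\le Cw$ on $D\cap\mathbb B_r$. Used at radius $cr$, this gives the bound in (ii). Applying it to $v-(\inf v/q)q$ and $(\sup v/q)q-v$ on successively smaller balls reduces the oscillation by a fixed factor each time. ∎

## 3. An occupation estimate, and weak solutions

For $i\ge0$, put $\rho_i=2^{1-i}r$ and $S_i=\{x\in\mathbb B_{2r}:\rho_i/2<\delta(x)\le\rho_i\}$. For Borel $f\ge0$ define
$$[f]_{r,i}=\rho_i\sup_z\|f\|_{L^d(S_i\cap\mathbb B(z,3\rho_i))},\qquad \|f\|_r=\sum_{i\ge0}2^{-i\alpha}[f]_{r,i}.$$

**Lemma 2.** *For $x\in D\cap\mathbb B_{cr}$,*
$$\mathbb E^{Q_x}\int_{\tau_r}^{\tau_{2r}}f(Y_t)\,dt\le C\|f\|_r .$$
*In particular, for $f=\delta^{-p}$ with $0\le p\le2$, the expectation is at most $Cr^{2-p}$.*

*Proof.* By the definition of $Q_x$ and the strong Markov property, the expectation is at most
$$\frac{\mathbb P_x(\tau_r<T_A)}{q(x)}\ \sup_y\mathbb E_y\int_0^{\tau_{2r}\wedge T_A}(qf)(X_t)\,dt .$$
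By Lemma 1, the first factor is at most $C/m(r)$, and $q\le C2^{-i\alpha}m(r)$ on $S_i$.

Divide the visits to $S_i$ into rounds. A round begins when $X$ reaches a point $z\in\overline{S_i}$, and ends when it leaves $\mathbb B(z,3\rho_i)$. By (4), each round contributes at most $C[f]_{r,i}$, in conditional expectation, to $\int (f1_{S_i})(X_t)\,dt$. By (3), the expected number of rounds begun before $T_A$ is bounded. Now sum over $i$. ∎

**Proof of Theorem 1(a).** For Borel $0\le g\le1$,
$$\mathbb E^{Q_x}g(Y_{\tau_r})=\mathbb E_x[(gq)(X_{\tau_r});\ \tau_r<T_A]\,/\,q(x).$$
By Lemma 1 this converges as $x\to0$ in $D$, uniformly in $g$. Hence
$$Q_x(Y_{\tau_r}\in\cdot)\longrightarrow\mu_r\quad\text{in total variation}, \tag{7}$$
where $\mu_r$ is a probability measure on $D\cap\partial\mathbb B_r$. The strong Markov property gives $\mu_r=Q_{\mu_\rho}(Y_{\tau_r}\in\cdot)$ for $\rho<r$.

*Uniqueness.* For a solution from $0$, condition at $\tau_\rho$ and let $\rho\to0$. By (7), $Y_{\tau_r+\cdot}$ has law $Q_{\mu_r}$. Since $\tau_r\to0$ as $r\to0$, this determines the law of $Y$. Conditioning at $\tau_\rho$ also shows that Lemma 2 holds for every solution from $0$.

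*Existence.* Cut a path with law $Q_{\mu_{2^{-j}}}$ at its exits from the larger dyadic balls of radius at most $r_1$. The laws of the pieces are consistent in $j$, so Kolmogorov's theorem gives an infinite sequence of pieces.

The piece from radius $r$ to radius $2r$ stays in $\overline{\mathbb B}_{2r}$. By Lemma 2 and (5), its expected duration is at most $Cr^2$, and its expected value of $\int|K|\,dt$ is at most $Cr$. The pieces therefore concatenate to a continuous path $Y$ from $0$ with integrable drift. Given the path up to $\tau_r$, with $r$ dyadic, the remainder has law $Q_{Y(\tau_r)}$.

It follows that, after each such $\tau_r$, the increments of
$$\mathcal M_t=Y_t-\int_0^{t\wedge T_B}K(Y_s)\,ds$$
form a local martingale with bracket $2\int a(Y)\,ds$. Stop at the exit from a fixed small ball and let $r\to0$ in $L^2$. This shows that $\mathcal M$ itself is such a local martingale. Set $W=\int(\sqrt2\sigma(Y))^{-1}d\mathcal M$, continued after $T_B$ by an independent Brownian motion. Then $(Y,W)$ solves (1). ∎

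The radius $r_1$ can be chosen uniformly over the compact set $\partial A$. The description of $Q_x$ through (7) then shows that $x\mapsto Q_x$ is Borel.

## 4. Pathwise uniqueness

For $x\in D\cap\mathbb B_{r_1}$ define
$$U(x)=\sup_y\frac{|u(x)-u(y)|}{|x-y|},\qquad U_+(x)=\sup_y\frac{\langle x-y,\,u(x)-u(y)\rangle_+}{|x-y|^2}.$$
Both suprema are over $y\in D\cap\mathbb B_{r_1}$ with $y\neq x$ and $\delta(y)>\delta(x)/2$.

Points with $|x-y|\ge\delta(x)/8$ contribute at most $C\delta(x)^{-2}$, by (5). For the other points, cover $S_i\cap\mathbb B(z,3\rho_i)$ by boundedly many balls $\mathbb B(x_l,\delta(x_l)/8)$, and apply (5) and (6) on $\mathbb B(x_l,\delta(x_l)/2)$. For $r\le r_1/2$ this gives
$$[U_+]_{r,i}\le[U]_{r,i}\le C,\qquad\text{and so}\qquad \|U_+\|_r\le\|U\|_r\le C. \tag{8}$$

**Lemma 3.** *For each $\gamma>0$ there is $k=k(d,M,\gamma)$ such that, for all sufficiently small $r$,*
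$$\beta(0,2^kr)\le2^{-k(d+1)}\quad\Longrightarrow\quad\|U_+\|_r\le\gamma .$$

*Proof.* Suppose not. Then for each $k$ there are data for which the implication fails at arbitrarily small radii. Choose such a radius $r$, rescale it to $1$, and divide $q$ by $m(r)$. This leaves $\|U_+\|_r$ unchanged. Call the rescaled objects $D_k,\delta_k,q_k,u_k,L_k$.

By taking $r$ small enough, we may assume that the coefficients of $L_k-\Delta$ and the Lipschitz constant of $a_k$ are at most $1/k$ on $\mathbb B_{2^k}$. We may also assume that the estimates of Section 2 hold up to scale $2^k$. There are convex sets $\Gamma_k$ with $|(D_k\triangle\Gamma_k)\cap\mathbb B_{2^k}|\to0$.

Along a subsequence, $\delta_k\to\delta_\infty$ locally uniformly. Put $D_\infty=\{\delta_\infty>0\}$. By Lemma 1(i) and interior estimates, we may assume that $q_k\to h$ in $W^{2,2d}_{\rm loc}(D_\infty)$. The limit $h$ is positive and harmonic in $D_\infty$, and vanishes continuously on $\partial D_\infty$.

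*The set $D_\infty$ is convex.* Let $x,y\in D_\infty$. For some $\epsilon>0$ and all large $k$, the $\epsilon$-balls about $x$ and $y$ lie in $D_k$. A convex set that misses a point of $\mathbb B(x,\epsilon/2)$ misses a fixed proportion of $\mathbb B(x,\epsilon)$. So for large $k$, the set $\Gamma_k$ contains the $\epsilon/2$-balls about $x$ and $y$, and hence about every $z\in[x,y]$. Then $|\mathbb B(z,\epsilon/2)\setminus D_k|\to0$, and (N1) gives $\delta_\infty(z)\ge\epsilon/4$.

Moreover, $0\in\partial D_\infty$, and $D_\infty\cap\mathbb B_t$ contains a ball of radius $t/M$ for every $t$. So the recession cone of $D_\infty$ has interior points, and $D_\infty$ is a Lipschitz epigraph. By the boundary Harnack principle at all scales, a positive harmonic function in $D_\infty$ that vanishes on the boundary is unique up to a constant factor.

*The function $h$ is log-concave.* Let $\phi_T$ be the first Dirichlet eigenfunction of $D_\infty\cap\mathbb B_T$, normalized to equal $1$ at a fixed point. It is log-concave by the theorem of Brascamp and Lieb [BL], and its eigenvalue tends to $0$ as $T\to\infty$. By Harnack's inequality, a subsequence converges to a positive log-concave harmonic function.

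The tangent plane of $\log\phi_T$ at the fixed point gives $\phi_T(x)\le e^{C'(1+|x|)}$, uniformly in large $T$. Barriers at supporting hyperplanes then show that the limit vanishes on $\partial D_\infty$. So the limit is a multiple of $h$.

Thus $u_\infty=\nabla\log h$ satisfies $\langle x-y,u_\infty(x)-u_\infty(y)\rangle\le0$. Fix $i$ and $T>4$, and consider $U_+(x)$ for $x\in S_i$.

* Points with $|y|>T$ contribute at most $C2^i/T$, by (5).
* For the other points, $x$ and $y$ lie in a fixed compact subset of $D_\infty$ when $k$ is large. Take $\chi\in C_c^\infty(D_\infty)$ equal to $1$ on that subset. The contribution is at most $(\chi(u_k-u_\infty))^\#(x)$, which tends to $0$ in $L^{2d}$ on bounded sets by (6).

Hence $[U_+]_{1,i}\to0$ for each $i$. By (8) and dominated convergence, $\|U_+\|_1\to0$, a contradiction. ∎

**Proof of Theorem 1(b).** We use Zvonkin's transformation [Zv] and the maximal-function form of Gronwall's argument [CD, Zh]. Let $Y,Y'$ be solutions from $0\in\mathcal G$ driven by the same $W$. Let $\gamma\in(0,1/2)$ be a constant to be chosen.

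*Step 1: removing $b$.* For a small dyadic $R\le r_1$, solve $L\Psi=0$ in $\mathbb B_R$ with $\Psi(x)=x$ on the boundary. Then $\Psi\in W^{2,2d}$. Put $P=(\nabla\Psi) a$ and $\Sigma=\sqrt2(\nabla\Psi)\sigma$. By scaling and $W^{2,2d}$ estimates, $|\nabla\Psi-I|+|P-I|\le\gamma$ if $R$ is small enough. At positive times before $\tau_R$, the Itô–Krylov formula gives
$$d\Psi(Y)=2(Pu)(Y)\,dt+\Sigma(Y)\,dW .$$

Let $g=P^\#+\Sigma^\#$, which is in $L^{2d}(\mathbb B_R)$ by (6). For $\delta(y)\ge\delta(x)$, write
$$(Pu)(x)-(Pu)(y)=P(x)(u(x)-u(y))+(P(x)-P(y))u(y).$$
This gives
$$4\langle\Psi(x)-\Psi(y),(Pu)(x)-(Pu)(y)\rangle+|\Sigma(x)-\Sigma(y)|^2\le F(x)\,|\Psi(x)-\Psi(y)|^2,$$
where $F=C(U_++\gamma U+g/\delta+g^2)$. Put $Z=|\Psi(Y)-\Psi(Y')|^2$. At positive times before $\tau=\tau_R\wedge\tau_R'$, we obtain
$$dZ\le(F(Y)+F(Y'))\,Z\,dt+d(\text{local martingale}). \tag{9}$$

*Step 2: total expansion.* Hölder's inequality gives $\|g/\delta+g^2\|_r=O(r^{1/2})$. Let $r=2^{-n}$. By Lemmas 2 and 3 and by (8),
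$$\mathbb E\int_{\tau_r}^{\tau_R}F(Y)\,dt\le C\gamma n+C2^{k(d+1)}\sum_{j\le n}\beta(0,2^{-j})+O(1).$$
The same bound holds for $Y'$. Choose first $\gamma$ and then $\varepsilon_0$ so small that the right side is at most $n/100$ for infinitely many $n$. Put $T=\tau_r\vee\tau_r'$. For these $n$, Markov's inequality gives
$$\mathbb P\Big(\int_{T\wedge\tau}^{\tau}(F(Y)+F(Y'))\,dt>n/5\Big)\le\frac1{10}. \tag{10}$$

*Step 3: initial separation.* By Lemma 2, $I=\int_0^{\tau_R}\delta(Y)^{-3/2}dt$ is almost surely finite. Since $\delta(Y)\le r$ before $\tau_r$, we have $\tau_r\le Ir^{3/2}$. Hölder's inequality gives $\int_0^t|K(Y)|\,ds\le CI^{2/3}t^{1/3}$ for $t\le\tau_R$. The martingale part of $Y$ is also $1/3$-Hölder.

The same holds for $Y'$. So almost surely $T<\tau$ for large $n$, and $\sup_{t\le T}Z_t=O(r)$.

*Step 4: conclusion.* By (9), the process
$$Z_t\exp\Big(-\int_T^t(F(Y)+F(Y'))\,ds\Big)$$
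is a nonnegative local supermartingale on $[T,\tau]$. By Step 3 and the maximal inequality, it stays below $r^{1/2}$ with probability tending to $1$. Together with (10), this gives $\sup_{t\le\tau}Z_t\le2^{-n/2}e^{n/5}$ with probability at least $9/10-o(1)$. This bound tends to $0$.

Let $E$ be the event that $Y$ and $Y'$ agree on some initial interval. We have shown that $\mathbb P(E)\ge9/10$ for *every* pair of solutions. Now $E\in\mathcal F_{0+}$, so $E$ is independent of $W$. If $\mathbb P(E^c)>0$, conditioning on $E^c$ would give a pair of solutions with $\mathbb P(E)=0$. Hence $\mathbb P(E)=1$, and interior uniqueness gives $Y=Y'$.

For random $Y_0$, weak existence follows by mixing the laws $Q_x$, and pathwise uniqueness follows by conditioning on $Y_0$. The Yamada–Watanabe theorem [Ku] gives a strong solution. ∎

## 5. Proof of Theorem 2

(a) Fix $\epsilon<\operatorname{dist}(A,B)$, and let $S_\epsilon$ be the first time after $g_k$ at which $\delta(X)=\epsilon$. Let $T_1<T_2<\cdots$ be the successive times after $s_k$ at which $X$ reaches $\{\delta=\epsilon\}$ following a visit to $A$. These are stopping times, and
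$$\{S_\epsilon=T_i\}=\{T_i<t_k\}\cap\{X_{T_i+\cdot}\text{ hits }B\text{ before }A\}.$$
Apply the strong Markov property at $T_i$ and sum over $i$. It follows that, given the path up to $S_\epsilon$, the remainder up to $t_k$ has law $Q_{X(S_\epsilon)}$.

The path up to $S_\epsilon$ determines $g_k$ and the path up to $g_k$. Also $S_\epsilon\downarrow g_k$ as $\epsilon\to0$. Apply (7) with base point $X_{g_k}$. We find that, given the path up to $g_k$, the process $Y^k_{\tau_r+\cdot}$ has law $Q_{\mu_r}$. Now let $r\to0$.

(b) By (a) and Theorem 1, it suffices to prove $X_{g_k}\in\mathcal G$ in the Ahlfors regular case. We use the following theorem of Kenig–Pipher and David–Jerison ([KP, DJ]; see the account in [HMMTZ, §1]). In a bounded NTA domain with Ahlfors regular boundary, the elliptic measure of $\operatorname{div}(a\nabla)$, with $a$ Lipschitz and uniformly elliptic, is absolutely continuous with respect to $\mathcal H^{d-1}$.

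By (3) and Blumenthal's zero–one law, $g_k>0$ almost surely. So it is enough to show that the following event is null, for rational $0<s<t$ and large $R$: the path stays in $\mathbb B_R$ up to time $t$, we have $X_t\in D$, and the last visit to $A$ in $[s,t]$ exists and lies in $\partial A\setminus\mathcal G$.

We may change the coefficients outside $\mathbb B_R$. By Girsanov's theorem, we may then assume $L=\operatorname{div}(a\nabla)$. Since $X_s$ has a density, we may replace its law by Lebesgue measure. The path measure on $[s,t]$ is then invariant under time reversal.

On the reversed event, a path from $D\cap\mathbb B_R$ first leaves that set through $\partial A\setminus\mathcal G$. This has measure zero by (2) and the quoted theorem, applied to each component. ∎

## 6. Proof of Theorem 3

We construct a bounded domain in which the linearized flow of conditioned Brownian motion expands. We then take a thin cone over that domain.

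Luo and Zhao [LZ] recently used a positive Lyapunov exponent to rule out strong solutions of a self-similar SDE with a divergence-free drift. We use the same principle. Here, however, the drift must be the logarithmic gradient of a harmonic function, so the expansion has to come from the shape of the domain.

### 6.1 Unstable linear systems

Let $\Omega$ be a domain. Let $\varphi\in H_0^1(\Omega)$ be positive, with $\Delta\varphi=-\lambda\varphi$ and $\int\varphi^2=1$. The diffusion $dZ=\nabla\log\varphi(Z)\,dt+dW$ is conservative, reversible and ergodic, with invariant law $\mu=\varphi^2dy$.

Let $\mathsf A$ be a smooth, $\mu$-integrable square matrix function on $\Omega$. Let $\dot J_t=\mathsf A(Z_t)J_t$ with $J_0=I$. Call a vector $v$ *slow* if $\limsup t^{-1}\log|J_tv|\le0$ holds $\mathbb P_\mu$-almost surely. Call $\mathsf A$ *unstable* if $0$ is the only slow vector.

The pair $(Z_t,J_tv/|J_tv|)$ has generator
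$$\mathcal L=\tfrac12\Delta_y+\nabla\log\varphi\cdot\nabla_y+(\mathsf Ae-\langle e,\mathsf Ae\rangle e)\cdot\nabla_e ,$$
where $e$ ranges over the unit sphere. By Echeverría's theorem [EK, Theorem 4.9.17], a probability measure $\pi$ is stationary exactly when $\int\mathcal Lf\,d\pi=0$ for all $f\in C_c^\infty$. Its first marginal is then $\mu$.

The next lemma is a version of an argument of Furstenberg and Kifer [FK].

**Lemma 4.** *The slow vectors form a subspace invariant under every $\mathsf A(y)$. Moreover, $\mathsf A$ is unstable if and only if $\int\langle e,\mathsf Ae\rangle\,d\pi>0$ for every stationary $\pi$.*

*Proof.* Let $V_y$ be the subspace of vectors that are slow under $\mathbb P_y$, and let $\Pi_y$ be the orthogonal projection onto it. The set $\{(y,v):v\in V_y\}$ is Borel, so $\Pi$ is Lebesgue measurable. The Markov property gives $J_tV_{Z_0}\subset V_{Z_t}$ almost surely. Under $\mathbb P_\mu$ the two dimensions have the same law, so equality holds.

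Put $I_t=\int_0^t|\mathsf A(Z_s)|\,ds$. The variables $I_t/t$ are uniformly integrable. Therefore
$$\mathbb E_\mu|\Pi_{Z_t}-\Pi_{Z_0}|^2\le C\,\mathbb E_\mu[I_t\min(1,I_t)]=o(t)\qquad(t\to0).$$
By reversibility and the spectral theorem, the left side divided by $t$ is nonincreasing in $t$. So it vanishes. By ergodicity, $V_y$ equals a fixed subspace $V$ for almost every $y$. This $V$ is the space of slow vectors. Differentiating $J_tV=V$ at $t=0$ proves invariance.

Suppose a stationary $\pi$ has $\int\langle e,\mathsf Ae\rangle\,d\pi\le0$. By Birkhoff's theorem, $t^{-1}\log|J_te_0|$ converges to an invariant random variable with nonpositive mean. For a stationary Markov process, such a variable is a function of the initial state. Hence $V_y\ne\{0\}$ on a set of positive measure, and $V\neq\{0\}$.

Conversely, let $v$ be a slow unit vector. The time-averaged laws started from $\mu\otimes\delta_v$ all have first marginal $\mu$. So they have a stationary limit point $\pi$, and the integrals of $\langle e,\mathsf Ae\rangle$ converge along the subsequence. By uniform integrability,
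$$\int\langle e,\mathsf Ae\rangle\,d\pi\le\limsup_{t\to\infty} t^{-1}\mathbb E_\mu\log|J_tv|\le0. \qquad∎$$

**Lemma 5.** *Let domains $\Omega_j$ increase to $\Omega$, with boundary distances $\delta_j$. Suppose that Hardy's inequality $\|\phi/\delta_j\|_2\le C\|\nabla\phi\|_2$ holds on $H_0^1(\Omega_j)$, uniformly in $j$. Let $\varphi_j\in H_0^1(\Omega_j)$ converge to $\varphi$ in $H^1$. Let $\mathsf A_j\to\mathsf A$ locally uniformly, with $|\mathsf A_j|\le C\delta_j^{-2}$.*

*Suppose there are probability measures $\pi_j$, with first marginals at most $C\varphi_j^2\,dy$, such that*
$$\int\mathcal Lf\,d\pi_j\to0\quad(f\in C_c^\infty),\qquad\limsup_j\int\langle e,\mathsf A_je\rangle\,d\pi_j\le0 .$$
*Then $\mathsf A$ is not unstable.*

*Proof.* Take $\phi\in C_c^\infty(\Omega)$ close to $\varphi$ in $H^1$. For large $j$, the integral of $(1+\delta_j^{-2})\varphi_j^2$ outside $\operatorname{supp}\phi$ is at most $C\|\varphi_j-\phi\|_{H^1}^2$. So the $\pi_j$ are tight, and the integrals of $\langle e,\mathsf A_je\rangle$ pass to the limit. Any limit point is stationary and satisfies $\int\langle e,\mathsf Ae\rangle\,d\pi\le0$. Apply Lemma 4. ∎

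### 6.2 An expanding gradient drift

Put $n=d-2\ge5$. For a function $\phi$ on $\mathbb R^n$ and a unit vector $e$, write $\phi_e=e\cdot\nabla\phi$ and $\phi_{ee}=\langle e,\nabla^2\phi\,e\rangle$. Define
$$\Gamma_\phi\chi=\phi_{ee}+\tfrac12\Delta_x\chi+\nabla\phi\cdot\nabla_x\chi+(\nabla^2\phi\,e-\phi_{ee}e)\cdot\nabla_e\chi .$$
This is the drift of $\log|v|+\chi(x,v/|v|)$ when $dx=\nabla\phi\,dt+dW$ and $\dot v=\nabla^2\phi\,v$.

Consider the periodic function
$$f(x)=\prod_{i=1}^n\cos x_i+\Big(\frac{2^{2-n}}n\Big)^{1/2}\sum_{i=1}^n\cos x_i ,$$
and let $g$ be periodic with $\frac12\Delta g=-f$. Direct substitution gives $\Gamma_{\epsilon f}(\epsilon g_{ee})=\epsilon^2G$, where
$$G=\nabla f\cdot\nabla g_{ee}+2\nabla f_e\cdot\nabla g_e-2f_{ee}g_{ee}.$$
By Parseval's identity, the mean of $G$ in $x$ is
$$\bar G=2\sum_p|\hat f(p)|^2\Big((p\cdot e)^2-\frac{2(p\cdot e)^4}{|p|^2}\Big).$$
Put $S=\sum e_i^4$. The averages of $(p\cdot e)^2$ and $(p\cdot e)^4$ over $p\in\{\pm1\}^n$ are $1$ and $3-2S$. So the two parts of $f$ contribute
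$$\bar G=\frac{2^{1-n}}n(n-6+4S)+\frac{2^{2-n}}n(1-2S)=\frac{2^{1-n}}n(n-4)>0 .$$
The same threshold $n>4$ occurs for isotropic Brownian flows [LJ].

Let $\chi_2$ be the mean-zero periodic solution of $\frac12\Delta_x\chi_2=\bar G-G$, and put $\chi=\epsilon g_{ee}+\epsilon^2\chi_2$. Then $\Gamma_{\epsilon f}\chi=\epsilon^2\bar G+O(\epsilon^3)$. Fix $\epsilon$ so that $\Gamma_{\epsilon f}\chi\ge c_0>0$ everywhere.

To confine the motion, define $\psi$ by
$$\log\psi(x)=\epsilon f(x)\,e^{-x\cdot x/R^4}-(1+x\cdot x/R^2)^{1/2}.$$
The first two derivatives of $\log\psi-\epsilon f$ are $O(1/R+|x|^2/R^4)$. The probability density proportional to $\psi^2$ has second moment $O(R^2)$. So we can fix a large $R$ such that, for some function $\mathcal E\geq0$,
$$\Gamma_{\log\psi}\chi\ge c_0-\mathcal E(x),\qquad\int\mathcal E\psi^2\le\frac{c_0}4\int\psi^2 . \tag{11}$$

### 6.3 Realizing this drift by a domain

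**Lemma 6.** *There is a smooth bounded domain $\Omega\subset\mathbb R^{n+1}$, strictly star-shaped about $0$, whose first Dirichlet eigenfunction $\varphi$ has an unstable Hessian $H=\nabla^2\log\varphi$.*

*Proof. Step 1: a thin layer.* Use coordinates $(x,z)\in\mathbb R^n\times\mathbb R$. Let $\eta$ be small and put $\zeta=z/\eta$. Expand $\cos(\zeta\sqrt{1+t})=\sum_j c_j(\zeta)t^j$, and set
$$\varphi(x,z)=\sum_{j\ge0}c_j(\zeta)\,\eta^{2j}\Delta^j\psi(x).$$
Cauchy's estimate on $|t|=j^2$ gives $|c_j(\zeta)|\le C^jj^{-2j}$ for $j\geq1$ and complex $|\zeta|\le3$.

In the tube $|\operatorname{Im}x|<1/2$, the function $\log\psi$ is holomorphic, with bounded gradient and with Hessian $O(1/(1+|x|))$. So for small complex $x'$, the ratio $\psi(x+x')/\psi(x)$ is bounded, and its $x$-gradient is $O(1/(1+|x|))$. Cauchy's estimates in $x'$ give, in a smaller tube,
$$|\Delta^j\psi/\psi|+(1+|x|)\,|\nabla(\Delta^j\psi/\psi)|\le C^j(2j)!\,.$$

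The series therefore converges for small $\eta$, and $\varphi/\psi=\cos\zeta+\eta^2\mathcal R(x,\zeta)$. The function $\mathcal R$ is even in $\zeta$. For $|\zeta|\le2$, each of its derivatives is bounded, and so is $(1+|x|)\nabla_x\mathcal R$, uniformly in $\eta$. The identity $c_j''+c_j+c_{j-1}=0$, with $c_{-1}=0$, gives $\Delta\varphi=-\eta^{-2}\varphi$.

Let $\zeta=w(x)$ be the first positive zero of $\varphi$. By the implicit function theorem, $w-\pi/2$ and its derivatives are $O(\eta^2)$, and so is $x\cdot\nabla w$. Put
$$\Omega_\infty=\{|z|<\eta w(x)\},\qquad\vartheta=\frac{\pi z}{2\eta w(x)},\qquad k=\sec^2\vartheta .$$
As a function of $(x,\vartheta)$, the difference $\varphi/\psi-\cos\vartheta$ is $O(\eta^2)$ in $C^3$, and it vanishes at $\vartheta=\pm\pi/2$. Dividing by $\cos\vartheta$, we obtain
$$\log\varphi=\log\psi(x)+\log\cos\vartheta+E(x,\vartheta),\qquad\|E\|_{C^2}=O(\eta^2). \tag{12}$$

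Thus $\varphi$ is a positive eigenfunction in $H_0^1(\Omega_\infty)$. Normalize it in $L^2$. Then $\int k\,d\mu\le C$, and the $x$-marginal of $\mu$ has density $(1+O(\eta^2))\psi^2/\int\psi^2$. Differentiating (12) gives
$$\nabla_x\log\varphi=\nabla\log\psi+O(\eta^2k),\qquad H_{xx}=\nabla^2\log\psi+O(\eta^2k),$$
$$H_{xz}=O(\eta k),\qquad -2k/\eta^2\le H_{zz}\le-k/(2\eta^2).$$

*Step 2: the layer is unstable.* Let $\dot v=H(Z_t)v$, with $v=(v_x,v_z)\ne0$. When $|v_z|=|v_x|$, the derivative of $\log(|v_z|/|v_x|)$ is at most $-k/(2\eta^2)+Ck<0$. So the cone $\{|v_z|\le|v_x|\}$ is forward invariant.

In this cone, $\dot v_x=\nabla^2\log\psi\,v_x+O(\eta k)|v_x|$. By (11), the drift of $\log|v_x|+\chi(x,v_x/|v_x|)$ is at least $c_0-\mathcal E-C\eta k$. The martingale part has a bounded integrand. Fix $\eta$ so small that this lower bound has positive $\mu$-mean. By the ergodic theorem, every nonzero vector in the cone grows exponentially.

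A nonzero slow subspace must therefore be a line $\mathbb Rv$ with $|v_z|>|v_x|$. By Lemma 4, $v$ is then an eigenvector of every $H(y)$. At the boundary, $\varphi^2H\to-\nabla\varphi\otimes\nabla\varphi\neq0$. So $v$ is parallel or orthogonal to each boundary normal $(-\eta\nabla w,\pm1)$.

These normals are nearly vertical, so $v$ is parallel to both. This forces $\nabla w\equiv0$. But a flat slab has no $L^2$ eigenfunction, as the Fourier transform in $x$ shows. Hence $H$ is unstable on $\Omega_\infty$.

*Step 3: truncation.* Let
$$\Omega_j=\Big\{\frac{z^2}{\eta^2w(x)^2}+\frac{|x|^2}{j^2}<1\Big\}.$$
These domains are smooth and bounded, and they increase to $\Omega_\infty$. They are strictly star-shaped because $|x\cdot\nabla w|\le w/2$. In the bi-Lipschitz coordinates $(x,\vartheta)$ they are ellipsoids. So Hardy's inequality for convex domains holds on them with a uniform constant.

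Let $\varphi_j$ be their normalized first eigenfunctions. The eigenvalues decrease to $\lambda=\eta^{-2}$. In the coordinates $(x,\vartheta)$, the density of $\mu$ is comparable to the log-concave function $e^{-2(1+|x|^2/R^2)^{1/2}}\cos^2\vartheta$. Hence $\mu$ satisfies a Poincaré inequality [Bo]. For $\phi\in H_0^1(\Omega_\infty)$ this gives
$$\int(|\nabla\phi|^2-\lambda\phi^2)=\int|\nabla(\phi/\varphi)|^2d\mu\ge c\,\|\phi-\langle\phi,\varphi\rangle\varphi\|_2^2 .$$
It follows that $\varphi_j\to\varphi$ in $L^2$. Since the energies converge, the convergence holds in $H^1$. By interior estimates it also holds in $C^\infty_{\rm loc}$, and $|\nabla^2\log\varphi_j|\le C\delta_j^{-2}$.

If no $\nabla^2\log\varphi_j$ were unstable, Lemmas 4 and 5 would contradict Step 2. So we can take $\Omega=\Omega_j$ for a suitable $j$. ∎

From now on, $\Omega,\varphi,\lambda,H$ refer to this bounded domain. We claim that the $d\times d$ matrix function
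$$\mathsf A_0(y)=\begin{pmatrix}H&-(\nabla\log\varphi+Hy)\\0&0\end{pmatrix}$$
is also unstable.

Indeed, no nonzero vector $(v,0)$ is slow. A nonzero slow subspace would therefore be spanned by some $(y_0,1)$, and invariance would force $\mathsf A_0(y_0,1)^{\mathsf T}=0$. This says that $\nabla[(y-y_0)\cdot\nabla\log\varphi]=0$, so $(y-y_0)\cdot\nabla\varphi=c\varphi$ for a constant $c$. Applying $\Delta$ gives $\lambda(c+2)=\lambda c$, which is impossible.

### 6.4 The cone and the data

For small $\theta>0$, let
$$\mathcal C_\theta=\{(\theta sy,s):s>0,\ y\in\Omega\}\subset\mathbb R^d .$$
This is the epigraph of $\theta^{-1}$ times the Minkowski functional of $\Omega$. So it is a Lipschitz domain, smooth away from its vertex. Let $h$ be the positive homogeneous harmonic function in $\mathcal C_\theta$ that vanishes on the boundary, and let $N$ be its degree. Consider
$$dY=\nabla\log h(Y)\,dt+dW,\qquad Y_0=0. \tag{13}$$

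We first realize (13), near $0$, as a transition path equation. Choose a compact set $A$ with connected complement $D$, with boundary smooth away from $0$, and with $D\cap\mathbb B_3=\mathcal C_\theta\cap\mathbb B_3$.

By the Hopf lemma and a partition of unity, $h|_{\mathbb B_1}$ extends to a function $\bar h$ that is smooth on $\overline D\setminus\{0\}$, is positive in $D$, and tends to infinity at infinity. We can arrange that it vanishes on $\partial A$, with nonzero gradient there away from $0$.

For small $\epsilon$ we have $\nabla\bar h\ne0$ on $\{0<\bar h\le2\epsilon\}$. Put $B=\{\epsilon\le\bar h\le2\epsilon\}$ and $\sigma=I/\sqrt2$. Choose a smooth $b$ that equals $0$ near the origin, equals $-x$ near infinity, and satisfies
$$b=-\frac{\Delta\bar h}{2|\nabla\bar h|^2}\,\nabla\bar h\quad\text{on }\{0<\bar h\le\epsilon\}.$$
Then $X$ is ergodic, $q=\min(\bar h/\epsilon,1)$ on $D$, and $K=\nabla\log h$ near $0$.

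From interior points, (13) has a unique global strong solution, because $h$ of Brownian motion stopped on $\partial\mathcal C_\theta$ is a true martingale. So solutions of (1) and of (13) can be converted into each other after they leave a small ball. By Theorem 1(a), equation (13) has a weak solution, unique in law.

Theorem 3 now follows from the next proposition. The failure of pathwise uniqueness then follows from the Yamada–Watanabe theorem.

**Proposition 7.** *For all sufficiently small $\theta$, equation (13) has no strong solution.*

*Proof. Step 1: coordinates.* In the coordinate $y$, the metric of the spherical section of $\mathcal C_\theta$ is $\theta^2(I+O(\theta^2))$, with all derivatives. Let $\varphi_\theta$ be the first eigenfunction of the section, viewed as a function of $y$ and normalized in $L^2(\Omega)$. By the variational principle and interior estimates, $N\theta\to\sqrt\lambda$, and $\varphi_\theta\to\varphi$ in $H^1$ and in $C^\infty_{\rm loc}$.

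We may write $h=s^NG_\theta(y)$ with $G_\theta=(1+\theta^2|y|^2)^{N/2}\varphi_\theta$. Put
$$v_\theta=\nabla\log G_\theta,\qquad H_\theta=\nabla v_\theta,\qquad \varrho=\theta s,\qquad \mathsf T=\operatorname{diag}(I_{d-1},\theta).$$
Differentiation gives
$$\varrho^2\,\mathsf T(\nabla^2\log h)\mathsf T^{-1}=\mathsf A_\theta(y):=\begin{pmatrix}H_\theta&-(v_\theta+H_\theta y)\\-\theta^2(v_\theta+H_\theta y)^{\mathsf T}&\theta^2(-N+2y\cdot v_\theta+y\cdot H_\theta y)\end{pmatrix}.$$
So $\mathsf A_\theta\to\mathsf A_0$ locally uniformly, and $|\mathsf A_\theta|\le C\operatorname{dist}(y,\partial\Omega)^{-2}$. Likewise, for $f\in C_c^\infty(\Omega)$,
$$\varrho^2\big(\tfrac12\Delta+\nabla\log h\cdot\nabla\big)f(y)=\tfrac12\Delta_yf+v_\theta\cdot\nabla_yf+O(\theta),$$
and the left side depends only on $y$.

Let $\mathcal L_\theta$ be this operator plus $(\mathsf A_\theta e-\langle e,\mathsf A_\theta e\rangle e)\cdot\nabla_e$. Then $\mathcal L_\theta f\to\mathcal Lf$ uniformly for every test function $f(y,e)$, where $\mathcal L$ is the generator associated with $\mathsf A_0$.

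*Step 2: the one-point law.* By uniqueness in law, $Y$ has Brownian scaling. So $e^{-t/2}Y_{e^t}$ is a stationary diffusion with drift $\nabla\log(he^{-|x|^2/4})$. Hence $Y_1$ has density proportional to $h^2e^{-|x|^2/2}$.

In particular, its radius and direction are independent, and $\mathbb E|Y_1|^2=2N+d$. Let $\delta$ now denote the distance to $\partial\mathcal C_\theta$. Hardy's inequality on $\Omega$ gives $\mathbb E\,\delta(Y_1)^{-2}<\infty$.

Write $y_t,\varrho_t$ for the coordinates of $Y_t$. The constant $c_\theta=\mathbb E\varrho_1^{-2}$ is finite, and by Jensen's inequality
$$c_\theta\ge\frac1{\theta^2(2N+d)}\longrightarrow\infty\qquad(\theta\to0). \tag{14}$$

*Step 3: a strong solution forces synchronization.* Fix $\theta$, and suppose that $Y=\mathcal S(W)$ is a strong solution. In (13), $W$ is a function of $Y$. So the joint law of $(Y,W)$ is unique, and every solution satisfies $Y=\mathcal S(W)$. By scaling,
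$$Y_t/\sqrt t=\mathcal S(W_{t\,\cdot}/\sqrt t)_1 .$$

Obtain $W'$ from $W$ by independently resampling the increments on $[0,1]$, and put $Y'=\mathcal S(W')$. The two rescaled Brownian motions have uniform distance tending to $0$ as $t\to\infty$. By Lusin's theorem on Wiener space,
$$(Y_t-Y'_t)/\sqrt t\to0\quad\text{in probability}. \tag{15}$$

Put $\xi_t=\mathsf T(Y_t-Y_t')$ for $t\ge1$. The variables $Y_1,Y_1'$ are independent with bounded densities, so $\mathbb E\log|\xi_1|>-\infty$. The noises cancel after time $1$, so $\xi$ is differentiable. The bounds $|\nabla\log h|\le C/\delta$ and $|\nabla^2\log h|\le C/\delta^2$ give
$$|\dot\xi_t|\le C_\theta\big(\delta(Y_t)^{-2}+\delta(Y'_t)^{-2}\big)|\xi_t| . \tag{16}$$
In particular, $\xi$ never vanishes. Put $e_t=\xi_t/|\xi_t|$, and define $R_t$ by
$$\dot\xi_t/|\xi_t|=\varrho_t^{-2}\mathsf A_\theta(y_t)e_t+R_t .$$
By homogeneity, Taylor's theorem and (15), $tR_t\to0$ in probability. By (16) and scaling, $t|R_t|$ is uniformly integrable. Hence
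$$\mathbb E\int_1^T|R_t|\,dt=o(\log T). \tag{17}$$

*Step 4: contradiction.* Define probability measures $\pi^T$ by
$$\int f\,d\pi^T=\frac1{c_\theta\log T}\,\mathbb E\int_1^Tf(y_t,e_t)\,\varrho_t^{-2}\,dt .$$
By Step 2, their first marginal does not depend on $T$, and its density is $(1+O(\theta^2))\varphi_\theta^2$. So they have a limit point $\pi_\theta$ as $T\to\infty$, and the integrals of $\langle e,\mathsf A_\theta e\rangle$ converge along the subsequence.

Itô's formula and (17) give $\int\mathcal L_\theta f\,d\pi_\theta=0$ for all $f\in C_c^\infty$. Scaling gives $\mathbb E\log|\xi_T|\le\frac12\log T+C_\theta$. Integrating $\frac d{dt}\log|\xi_t|$ and using (17), we obtain
$$\int\langle e,\mathsf A_\theta e\rangle\,d\pi_\theta\le\frac1{2c_\theta}.$$

Suppose strong solutions exist along a sequence $\theta\to0$. By (14), the measures $\pi_\theta$ satisfy the hypotheses of Lemma 5, with all domains equal to $\Omega$. Then $\mathsf A_0$ is not unstable, which contradicts Section 6.3. ∎
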